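\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Be}{\mathbb{B}_{\epsilon}}
\newcommand{\tcap}{\mathsf{cap}}
\newcommand{\hind}{h_{\mathrm{ind}}}
\newcommand{\God}{\Gamma^{\otimes d}}
\newcommand{\oGod}{\Gamma^{\boxtimes d}}
\newcommand{\hpi}{\overline{\pi}}
\newcommand{\oH}{\overline{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bzer}{\mathbf{0}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\ip}[1]{\langle #1\rangle}
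\DeclareMathOperator{\Hel}{Hel}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\textbf{Optimal Convergence Rates for the Capacity of
Multidimensional Semiconstrained Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the capacity of the $d$-axial product of every
one-dimensional semiconstrained system tends to its independence entropy
as $d\to\infty$. This removes the convexity hypothesis from a theorem of
Elishco, Meyerovitch, and Schwartz. We also determine the speed of
convergence. For constraints on $k$-tuples the error is $O(d^{-1/(k-1)})$
in general, $O(1/d)$ for convex systems, and exponentially small for
fully constrained systems. Each of these three orders is attained. As a
case study we compute the limiting capacity of semiconstrained
run-length-limited (RLL) systems, and confirm the value conjectured for
$(0,1,p)$-RLL.
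\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} certain patterns cause errors in a storage channel,
one may either forbid them or merely keep them rare. The first choice
gives a fully constrained system. The second gives a semiconstrained
system (SCS) \cite{EMS16}, which is specified by a set $\Gamma$ of
permitted empirical distributions of $k$-tuples. Imposing $\Gamma$ along
each axis of a $d$-dimensional array yields the axial product $\God$,
whose capacity is rarely known once $d\geq2$.

A more accessible quantity is the independence entropy $\hind(\Gamma)$,
the best rate that can be reached with independent, but not necessarily
identically distributed, symbols. Louidor, Marcus, and Pavlov \cite{LMP13}
introduced it for fully constrained systems, and Meyerovitch and Pavlov
\cite{MP14} proved that in that setting it equals the limit of the
capacities as $d\to\infty$. Elishco, Meyerovitch, and Schwartz
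\cite{EMS18} extended the notion to SCSs. Their main theorem states that
$\tcap(\God)\to\hind(\Gamma)$ whenever $\Gamma$ is convex. Neither limit
theorem provides a rate.

Rates are known for special fully constrained systems. Particular
constraints are treated in \cite{OR04,LMP13}. For symmetric
nearest-neighbor constraints, Jenssen and Keevash \cite{JK20} obtained
precise asymptotics on tori of fixed even side length. Peled and Spinka
\cite{PS20} established a corresponding formula on $\Z^d$, with an
exponentially small correction term, when all dominant patterns are
equivalent. Where they apply, these two works give finer information than
ours. We are not aware of an earlier exponential bound that covers all
fully constrained systems, or of a sharp rate for SCSs.

Our contribution is to remove the convexity hypothesis and to find the
optimal order of the error. For $k\geq2$, an alphabet $\Sigma$ of size
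$q$, and all $d\geq1$, we prove
\begin{equation}\label{eq:main}
0\leq\tcap(\God)-\hind(\Gamma)\leq
\begin{cases}
64kq^k\,d^{-1/(k-1)} & \text{for every }\Gamma\subseteq\cP(\Sigma^k),\\
C_\Gamma/d & \text{if $\Gamma$ is convex},\\
e^{-c_{k,q}d}\ln q & \text{if $\Gamma$ is fully constrained},
\end{cases}
\end{equation}
where $c_{k,q}>0$, apart from the degenerate case in which both
quantities are $-\infty$. In each line, the order in $d$ is attained by
a fixed system. We also prove the conjecture of \cite[Sec.~VI]{EMS18} on
the limiting capacity of $(0,1,p)$-RLL.

Like \cite{EMS18}, and like the correlation-rounding method
\cite{RT12,JKR19}, we condition on part of the array in order to make the
rest nearly independent. We condition on a lexicographic past, a tool
also used in \cite{MP14}, which we randomize in the manner of Kieffer
\cite{Kie75}. The past is built one axis at a time, and each axis lowers
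the entropy by an amount that measures the dependence left along it. The
three rates then follow from three one-dimensional inequalities. For the
exponential rate, the Shannon entropy is replaced by a R\'enyi entropy.

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:red} gives the
reduction to one dimension. Section~\ref{sec:gen} proves the first bound
in \eqref{eq:main}, and Section~\ref{sec:conv} proves the other two.
Section~\ref{sec:low} shows that the first bound is tight.
Section~\ref{sec:disc} contains the case study, which shows that the
other two are tight. A standard variational formula is proved in the
appendix.

\section{Preliminaries}\label{sec:pre}

Throughout, $|\Sigma|=q\geq2$ and $k\geq2$. Logarithms are natural, so
our capacities are those of \cite{EMS18} multiplied by $\ln2$. We write
$[n]\eqdef\{0,\dots,n-1\}$ and $F_n^d\eqdef[n]^d$, and let $\be_j$,
$j\in[d]$, be the unit vectors. The probability measures on $W$ form the
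set $\cP(W)$, the $S$-marginal is denoted by $\pi_S$, and
$\ip{c,\nu}\eqdef\sum_ac(a)\nu(a)$. We use $H$ for the Shannon entropy,
$H_2$ for the binary entropy function, and $D(\cdot\|\cdot)$ for relative
entropy. The Hellinger distance is given by
$\Hel(\nu,\nu')^2\eqdef\sum_a(\sqrt{\nu(a)}-\sqrt{\nu'(a)})^2$, and
satisfies the standard inequalities
\begin{equation}\label{eq:hel}
\|\nu-\nu'\|_{TV}\leq\Hel(\nu,\nu')\leq\sqrt{D(\nu\|\nu')}.
\end{equation}
The R\'enyi entropy of order $1/2$ is
$R(\zeta)\eqdef2\ln\sum_a\sqrt{\zeta(a)}$. It is continuous and concave
on $\cP(\Sigma)$, and $H(\zeta)\leq R(\zeta)\leq\ln|\supp\zeta|$.

We recall the definitions of \cite{EMS18}.

\begin{definition}
A SCS is a set $\Theta\subseteq\cP(\Sigma^S)$, where $S\subseteq\Z^d$ is
finite. Let $\cB_n(\Theta)$ be the set of arrays in $\Sigma^{F_n^d}$
whose empirical distribution of $S$-tuples, read cyclically, lies in
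$\Theta$. Let $\Be(\Theta)$ be the set of measures at total-variation
distance at most $\epsilon$ from $\Theta$. The \emph{capacity} is
\[\tcap(\Theta)\eqdef\lim_{\epsilon\to0^+}\limsup_{n\to\infty}
\frac1{n^d}\ln|\cB_n(\Be(\Theta))|.\]
For $\Gamma\subseteq\cP(\Sigma^k)$, the \emph{$d$-axial product} $\God$
consists of the measures on $\Sigma^S$, $S=\bigcup_{j\in[d]}[k]\be_j$,
all of whose \emph{axis marginals} $\pi_{[k]\be_j}$ lie in $\Gamma$. The
\emph{weak} product $\oGod$ consists of those for which the average of
the axis marginals lies in $\Gamma$.
\end{definition}

\begin{definition}
A \emph{profile} is a sequence $\eta=(\eta_t)_{t\in\Z}$ in $\cP(\Sigma)$.
For a \emph{window} $t+[k]$ we set
$\eta_{t+[k]}\eqdef\eta_t\times\dots\times\eta_{t+k-1}$. If $\eta$ is
$n$-periodic, let
\[\hpi(\eta)\eqdef\frac1n\sum_{t\in[n]}\eta_{t+[k]},\qquad
\oH(\eta)\eqdef\frac1n\sum_{t\in[n]}H(\eta_t).\]
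The \emph{independence entropy} of $\Gamma\subseteq\cP(\Sigma^k)$ is
\[\hind(\Gamma)\eqdef\lim_{\epsilon\to0^+}\limsup_{n\to\infty}\,
\sup\{\oH(\eta):\eta\text{ is $n$-periodic},\ \hpi(\eta)\in\Be(\Gamma)\}.\]
\end{definition}

Let $\cD\subseteq\cP(\Sigma^k)$ be the polytope of $k$-marginals of
stationary processes. View $a\in\Sigma^k$ as the edge from
$a_0\dots a_{k-2}$ to $a_1\dots a_{k-1}$ in the de Bruijn graph. Then
$\cD$ is the set of nonnegative circulations of mass one, so each of its
elements is a mixture of uniform measures on cycles. Let
$\cK\subseteq\cD\times[0,\ln q]$ be the closure of the set of pairs
$(\hpi(\eta),\oH(\eta))$, taken over periodic profiles. Concatenating
many periods of one profile with many periods of another shows that $\cK$
is convex. Every cycle gives a profile of point masses, so $\cK$ projects
onto $\cD$. Hence
\[s(\nu)\eqdef\max\{y:(\nu,y)\in\cK\}\]
is a concave, upper semicontinuous function from $\cD$ to $[0,\ln q]$.
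Since $\cK$ is compact, and a periodic profile has arbitrarily large
periods,
\begin{equation}\label{eq:hs}
\hind(\Gamma)=\max_{\nu\in G}s(\nu),\qquad\text{where }
G\eqdef\overline\Gamma\cap\cD,
\end{equation}
with $\max\emptyset=-\infty$. Moreover, every stationary random profile
satisfies
\begin{equation}\label{eq:stat}
\E H(\eta_0)\leq s(\E\eta_{[k]}).
\end{equation}
Indeed, repeat $\eta_0,\dots,\eta_{n-1}$ periodically. The expectation of
the resulting point of $\cK$ lies in $\cK$, and is within $O(1/n)$ of
$(\E\eta_{[k]},\E H(\eta_0))$.

For a shift-invariant $\mu\in\cP(\Sigma^{\Z^d})$, the entropy rate is
$h(\mu)\eqdef\lim_nn^{-d}H(\pi_{F_n^d}\mu)=\inf_nn^{-d}H(\pi_{F_n^d}\mu)$.
It is affine and upper semicontinuous in $\mu$. The next lemma is proved
in the appendix.

\begin{lemma}\label{lem:var}
For every SCS $\Theta\subseteq\cP(\Sigma^S)$, the capacity
$\tcap(\Theta)$ is the maximum of $h(\mu)$ over shift-invariant $\mu$
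with $\pi_S\mu\in\overline\Theta$.
\end{lemma}

The lower bound in the following lemma is from \cite{EMS18}. We include
a proof because $\Gamma$ need not be closed.

\begin{lemma}\label{lem:sand}
Both $\tcap(\God)$ and $\tcap(\oGod)$ are at least $\hind(\Gamma)$. Both
are at most the maximum of $h(\mu)$ over shift-invariant
$\mu\in\cP(\Sigma^{\Z^d})$ all of whose axis marginals lie in $G$.
\end{lemma}
\begin{IEEEproof}
The upper bound follows from Lemma~\ref{lem:var}. For $\oGod$ we first
average $\mu$ over the permutations of the axes, which preserves
$h(\mu)$.

Given an $n$-periodic profile $\eta$, choose $u\in[n]$ uniformly, and
then draw the symbols $X_\bv$ independently from
$\eta_{u+v_0+\dots+v_{d-1}}$. The law of $X$ is shift invariant, its axis
marginals equal $\hpi(\eta)$, and its entropy rate is $\oH(\eta)$. Taking
weak limits, each $\nu\in G$ is the common axis marginal of some $\mu$
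with $h(\mu)\geq s(\nu)$. For every $\epsilon\in(0,1)$, some element of
$\Gamma$ has the form $(1-\epsilon)\nu+\epsilon\rho$ with
$\rho\in\cP(\Sigma^k)$. Let $\tilde\rho$ be the law obtained by writing a
single $\rho$-distributed word along all the axes. Then
$(1-\epsilon)\pi_S\mu+\epsilon\tilde\rho$ lies in both products. Thus
$\pi_S\mu$ lies in their closures, and Lemma~\ref{lem:var} applies.
\end{IEEEproof}

If $G=\emptyset$, all these quantities are $-\infty$. From now on we
assume $G\neq\emptyset$, and abbreviate $h^*\eqdef\hind(\Gamma)$.

\section{Reduction to One Dimension}\label{sec:red}

In this section we compare the entropy rate of a $d$-dimensional measure
with conditional entropies along its axes. Let $\Phi$ be either $H$ or
$R$, and let $N\eqdef\{\pm1,\dots,\pm(k-1)\}$. By concavity, further
conditioning cannot increase the expected $\Phi$-entropy of a conditional
law.

\begin{definition}\label{def:line}
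A \emph{line} is a stationary process $(Y_t,Z_t)_{t\in\Z}$, where
$Y_t\in\Sigma$ and the side information $Z_t$ takes values in a standard
Borel space. Let $\eta_t$ be the conditional law of $Y_t$ given the whole
sequence $Z$, and let $\hat\eta_t$ be its conditional law given $Z$ and
$Y_{t+N}$. We associate with the line the quantities
\[g\eqdef\E\Phi(\eta_0),\qquad
\Delta\eqdef\E\Phi(\eta_0)-\E\Phi(\hat\eta_0)\geq0,\]
its \emph{marginal} $\nu$, which is the law of $Y_{[k]}$, and the measure
$\nu'\eqdef\E\eta_{[k]}$.
\end{definition}

Note that $\eta$ is a stationary random profile. When $\Phi=H$ we have
$\Delta=I(Y_0;Y_N\mid Z)$. In that case \eqref{eq:hel}, the joint
convexity of relative entropy, and the chain rule give
\begin{equation}\label{eq:close}
\Hel(\nu,\nu')^2\leq D(\nu\|\nu')\leq
\sum_{i=1}^{k-1}I(Y_i;Y_{[i]}\mid Z)\leq(k-1)\Delta.
\end{equation}

\begin{proposition}\label{prop:red}
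Let $\mu\in\cP(\Sigma^{\Z^d})$ be shift invariant. There are $d$ lines,
whose marginals are the axis marginals of $\mu$, and whose quantities
$g_j,\Delta_j$ satisfy
\[g_{j+1}\leq g_j-\Delta_j/k\quad\text{for all }j\in[d],
\qquad\text{where }g_d\eqdef h(\mu).\]
\end{proposition}
\begin{IEEEproof}
Let $X$ have law $\mu$, and let $r=(r_0,\dots,r_{d-1})$ be uniform in
$[k]^d$ and independent of $X$. Order the $j$th copy of $\Z$ by placing
the integers congruent to $r_j$ modulo $k$ after all the others, keeping
the usual order within each of these two sets. Order $\Z^d$ by comparing
two vectors at the first coordinate in which they differ. The law of this
random total order is translation invariant.

Let $T_j$ be the set of predecessors of $0$ in the $j$th copy of $\Z$.
Let $P_j$ be the set of predecessors of $\bzer$ in
$\Z^j\times\{0\}^{d-j}$. It depends only on $r_0,\dots,r_{j-1}$, and
\[P_0=\emptyset,\qquad P_{j+1}=(P_j+\Z\be_j)\cup T_j\be_j.\]
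The $j$th line is
\[Y_t\eqdef X_{t\be_j},\qquad
Z_t\eqdef\bigl(r_0,\dots,r_{j-1},(X_{\bv+t\be_j})_{\bv\in P_j}\bigr).\]
Let $\phi_{j+1}$ be the expected $\Phi$-entropy of the conditional law of
$X_\bzer$ given $r_0,\dots,r_j$ and $X_{P_{j+1}}$. This conditioning
reveals exactly $Z$, $r_j$, and $Y_{T_j}$. The variable $r_j$ is
independent of $(Y,Z)$, and $N\subseteq T_j$ when $r_j=0$. Hence
\[\phi_{j+1}\leq\frac1k(g_j-\Delta_j)+\frac{k-1}kg_j=g_j-\frac{\Delta_j}k.\]
If $j+1<d$, the side information of the next line includes
$r_0,\dots,r_j$ and $X_{P_{j+1}}$, so $g_{j+1}\leq\phi_{j+1}$.

It remains to show that $h(\mu)\leq\phi_d$. Expand $H(X_{F_n^d})$ by the
chain rule along the random order, and average over $r$. A site $\bv$
with $\bv+[-m,m]^d\subseteq F_n^d$ contributes at most
$H(X_\bzer\mid r,X_{P_d\cap[-m,m]^d})$. Let $n\to\infty$ and then
$m\to\infty$. By martingale convergence,
$h(\mu)\leq H(X_\bzer\mid r,X_{P_d})$, and this is at most $\phi_d$
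because $H\leq\Phi$.
\end{IEEEproof}

The next lemma turns a one-dimensional inequality into a rate.

\begin{lemma}\label{lem:rate}
Fix $\Phi\in\{H,R\}$, $A>0$, and an integer $m\geq1$. Suppose that every
line with marginal in $G$ satisfies $g-h^*\leq A\Delta^{1/m}$. Then
\[\tcap(\God)-h^*\leq
\begin{cases}
\bigl(kA^m/((m-1)d)\bigr)^{1/(m-1)} & \text{if }m\geq2,\\
e^{-d/(kA)}\ln q & \text{if }m=1,
\end{cases}\]
and the same holds for $\oGod$.
\end{lemma}
\begin{IEEEproof}
Apply Proposition~\ref{prop:red} to a measure attaining the maximum in
Lemma~\ref{lem:sand}, and put $\gamma_j\eqdef g_j-h^*$. We must bound
$\gamma_d$, and may assume that it is positive. Then all the $\gamma_j$
are positive, and $\gamma_{j+1}\leq\gamma_j-\gamma_j^m/(kA^m)$. For $m=1$
the claim follows from $\gamma_0\leq\ln q$. For $m\geq2$, the convexity
of $x\mapsto x^{1-m}$ gives
\[\gamma_{j+1}^{1-m}-\gamma_j^{1-m}\geq
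(m-1)\gamma_j^{-m}(\gamma_j-\gamma_{j+1})\geq\frac{m-1}{kA^m},\]
and we sum over $j\in[d]$.
\end{IEEEproof}

\section{Upper Bound for General Systems}\label{sec:gen}

In view of \eqref{eq:stat} and \eqref{eq:close}, what we need is a
modulus of continuity for $s$ that is valid up to the boundary of $\cD$.
We obtain it from two lemmas. Call a window of a profile \emph{frozen} if
all of its $k$ entries are point masses. The first lemma charges the
entropy of a profile to its other windows. It uses the potential-function
argument familiar from shortest-path problems.

\begin{lemma}\label{lem:dual}
For every $\nu\in\cD$ and $\epsilon>0$ there is
$c:\Sigma^k\to[0,\infty)$ such that $\ip{c,\nu}\leq s(\nu)+\epsilon$, and
every $n$-periodic profile satisfies
\[\sum_{t\in[n]}H(\eta_t)\leq
\sum_{t\in[n]:\ t+[k]\text{ not frozen}}\ip{c,\eta_{t+[k]}}.\]
\end{lemma}
\begin{IEEEproof}
Since $s$ is concave and upper semicontinuous, it has an affine majorant
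$\ip{c_0,\cdot}$ on $\cD$ with $\ip{c_0,\nu}\leq s(\nu)+\epsilon$.

For $u,u'\in\Sigma^{k-1}$, a \emph{segment} from $u$ to $u'$ is a
sequence $\eta_0,\dots,\eta_{m+k-2}$ in $\cP(\Sigma)$, $m\geq1$, whose
first and last $k-1$ entries are point masses spelling $u$ and $u'$,
respectively. Its weight is
$\sum_{t\in[m]}(H(\eta_t)-\ip{c_0,\eta_{t+[k]}})$. Weights add when
segments are joined by overlapping their common end. A segment from $u$
to itself extends to an $m$-periodic profile, so its weight is at most
$0$.

Fix $u_0$, and let $\psi(u)$ be the supremum of the weights of segments
from $u_0$ to $u$. It is finite, since there are segments from $u_0$ to
$u$ and back. Every segment from $u$ to $u'$ has weight at most
$\psi(u')-\psi(u)$. Define
\[c(a)\eqdef c_0(a)+\psi(a_1\dots a_{k-1})-\psi(a_0\dots a_{k-2}).\]
Then $\ip{c,\cdot}=\ip{c_0,\cdot}$ on $\cD$. By telescoping, every
segment satisfies
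\begin{equation}\label{eq:seg}
\sum_{t\in[m]}H(\eta_t)\leq\sum_{t\in[m]}\ip{c,\eta_{t+[k]}}.
\end{equation}
Taking $m=1$ shows that $c\geq0$.

If a periodic profile has no frozen window, the claim follows from
$s\leq\ip{c,\cdot}$. Otherwise, each maximal run of windows that are not
frozen spans a segment. We sum \eqref{eq:seg} over the runs in one
period, noting that $H(\eta_t)=0$ whenever $t+[k]$ is frozen.
\end{IEEEproof}

The second lemma decides whether a given word occurs, while preserving
independence. It is in the spirit of low-information protocols for the
AND function \cite{BGPW13}. Simply testing the least likely letter first
would lose a logarithmic factor.

\begin{lemma}\label{lem:and}
Let $X$ be a finite family of independent $\Sigma$-valued random
variables. Let $E$ be the event that $k$ specified variables spell a
specified word, and let $w=\bP(E)$. There is a finitely valued random
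variable $J$ such that, given $J$, the variables remain independent and
$E$ has probability $0$ or $1$, and such that $I(X;J)\leq2kw^{1/k}$.
\end{lemma}
\begin{IEEEproof}
We may assume $w>0$. Write $E=E_1\cap\dots\cap E_k$, where the $E_i$ are
the single-letter events in nondecreasing order of probability. With
$x=\bP(E_1)$ and $y=\bP(E_2)$ we have $\sqrt{xy}\leq w^{1/k}$. If both
$E_1$ and $E_2$ fail, let $J=1$ with probability $\lambda\eqdef y/(x+y)$,
and let $J=2$ otherwise. In all other cases let $J$ be the least index of
an event that fails, or $0$ if there is none.

The event $E$ holds exactly when $J=0$. Each likelihood
$\bP(J=i\mid X)$ is a product of functions of single variables. For
example,
$\bP(J=1\mid X)=\mathbf1_{E_1^c}(\mathbf1_{E_2}+\lambda\mathbf1_{E_2^c})$.
Thus conditioning on $J$ preserves independence.

The indicator $B$ of $E_1\cap E_2$ is a function of $X$, and also of $J$,
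so $I(X;J)=H(B)+I(X;J\mid B)$. Given $B=1$, the variable $J$ takes at
most $k-1$ values. Given $B=0$, the mutual information is at most the
expected relative entropy of the law of $J$ given $X$ with respect to the
fixed law $(\lambda,1-\lambda)$. This relative entropy vanishes when both
$E_1$ and $E_2$ fail. Therefore
\[I(X;J)\leq H_2(xy)+xy\ln(k-1)+
y\ln\Bigl(1+\frac xy\Bigr)+x\ln\Bigl(1+\frac yx\Bigr).\]
The inequality $\ln(1+z)\leq\sqrt z$ bounds each of the last two terms by
$\sqrt{xy}$, and also gives $H_2(z)\leq2\sqrt z$. The total is at most
$(k+2)\sqrt{xy}\leq2kw^{1/k}$.
\end{IEEEproof}

\begin{proposition}\label{prop:holder}
For all $\nu,\nu'\in\cD$,
\[|s(\nu')-s(\nu)|\leq4kq^{k-1}\Hel(\nu,\nu')^{2/k}.\]
\end{proposition}
\begin{IEEEproof}
By symmetry and the definition of $s$, it suffices to bound
$\oH(\eta)-s(\nu)$ by the right-hand side when $\nu'=\hpi(\eta)$ for an
$n$-periodic profile $\eta$, with $n\geq k$. We regard $\eta$ as a
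product measure on $\Sigma^{\Z/n\Z}$. Let $c$ be given by
Lemma~\ref{lem:dual} for $\nu$ and $\epsilon$. Put
$\alpha(a)\eqdef1-\nu(a)/\nu'(a)$ if $\nu'(a)>\nu(a)$, and
$\alpha(a)\eqdef0$ otherwise.

Select each pair $(t,a)\in[n]\times\Sigma^k$ independently with
probability $\alpha(a)$. Go through the selected pairs in a fixed order.
For each one, apply Lemma~\ref{lem:and} to the current product measure
and the event that $a$ occupies $t+[k]$. Sample $J$, and replace the
current measure by its conditioning on $J$. Let $\eta^*$ be the final
product measure.

Given the selection, the successive measures form a martingale. By
Jensen's inequality, the expected entropy lost at the step $(t,a)$ is
therefore at most $2k\,\eta_{t+[k]}(a)^{1/k}$. Averaging over the
selection, and applying Jensen's inequality to the average over $t$, we
obtain
\begin{equation}\label{eq:loss}
\oH(\eta)\leq\E\oH(\eta^*)+2k\sum_a\alpha(a)\nu'(a)^{1/k}.
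\end{equation}
If $(t,a)$ was selected, then either $\eta^*_{t+[k]}(a)=0$ or the window
$t+[k]$ is frozen in $\eta^*$. Since $c\geq0$, Lemma~\ref{lem:dual} gives
\[n\oH(\eta^*)\leq\sum_{(t,a)\text{ not selected}}c(a)\eta^*_{t+[k]}(a).\]
Using the martingale property again,
\begin{equation}\label{eq:left}
\E\oH(\eta^*)\leq\sum_ac(a)(1-\alpha(a))\nu'(a)\leq\ip{c,\nu}
\leq s(\nu)+\epsilon.
\end{equation}

Finally, if $x=\sqrt{\nu'(a)}$ exceeds $y=\sqrt{\nu(a)}$, then
\[\alpha(a)\nu'(a)^{1/k}=(1-y^2/x^2)x^{2/k}\leq2(1-y/x)x^{2/k}
\leq2(x-y)^{2/k},\]
because $k\geq2$. By H\"older's inequality, the sum in \eqref{eq:loss} is
at most $2q^{k-1}\Hel(\nu,\nu')^{2/k}$. Combine this with
\eqref{eq:left}, and let $\epsilon\to0$.
\end{IEEEproof}

We can now prove the limit theorem with no convexity assumption.

\begin{theorem}\label{th:gen}
For every $\Gamma\subseteq\cP(\Sigma^k)$ and every $d\geq1$,
\[\hind(\Gamma)\leq\tcap(\God)\leq\hind(\Gamma)+64kq^k\,d^{-1/(k-1)}.\]
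In particular, $\lim_{d\to\infty}\tcap(\God)=\hind(\Gamma)$.
\end{theorem}
\begin{IEEEproof}
The lower bound is in Lemma~\ref{lem:sand}. Take $\Phi=H$ and a line with
marginal $\nu\in G$. By \eqref{eq:stat}, Proposition~\ref{prop:holder},
\eqref{eq:close}, and \eqref{eq:hs},
\[g\leq s(\nu')\leq h^*+4kq^{k-1}\bigl((k-1)\Delta\bigr)^{1/k}.\]
Lemma~\ref{lem:rate} with $m=k$ bounds the error by
$4k(4k^2)^{1/(k-1)}q^kd^{-1/(k-1)}$, and $4k^2\leq16^{k-1}$.
\end{IEEEproof}

\section{Upper Bounds for Convex and Fully Constrained Systems}
\label{sec:conv}

In this section $\Gamma$ is convex. This includes the \emph{fully
constrained} systems, which are those of the form
$\{\nu\in\cP(\Sigma^k):\nu(L_0)=1\}$. Let $L\subseteq\Sigma^k$ be the
union of the supports of the elements of $G$, and let
$\cD_L\eqdef\{\nu\in\cD:\nu(L)=1\}$. By convexity, some $\nu^\circ\in G$
has support exactly $L$. Consequently $\nu^\circ$ lies in the relative
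interior of $\cD_L$, and every edge of $L$ lies on a cycle contained in
$L$. A profile, or a finite part of one, is \emph{legal} if
$\eta_{t+[k]}(L)=1$ for each of its windows.

We first show that an inequality for legal profiles extends to all
profiles, with an error controlled by the following quantity.

\begin{definition}
Fix a profile $\eta$ and $\theta\in(0,1/q]$. A letter $a$ is \emph{heavy}
at $t$ if $\eta_t(a)\geq\theta$. A letter $a$, heavy or not, is
\emph{blocked} at $t$ if some word outside $L$, placed on some window
containing $t$, has $a$ at $t$ and heavy letters at all its other
positions. We put
\[\beta_t\eqdef\sum_{a\text{ blocked at }t}\sqrt{\eta_t(a)}.\]
\end{definition}

\begin{lemma}\label{lem:round}
Let $\Phi\in\{H,R\}$ and $c:\Sigma^k\to\R$. Suppose that
$\sum_{t\in[n]}(\Phi(\eta_t)-\ip{c,\eta_{t+[k]}})\leq0$ for every $n$ and
every legal $n$-periodic profile. Then there are $\theta\in(0,1/q]$ and
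$K>0$ such that every stationary random profile satisfies
\[\E\Phi(\eta_0)\leq\ip{c,\E\eta_{[k]}}+K\,\E\beta_0.\]
\end{lemma}
\begin{IEEEproof}
For a finite sequence $\eta_0,\dots,\eta_{n-1}$, define
\[V(\eta)\eqdef\sum_{t=0}^{n-1}\Phi(\eta_t)
-\sum_{t=0}^{n-k}\ip{c,\eta_{t+[k]}}.\]
There is a constant $K_0>0$, independent of $n$, such that $V\leq K_0$ on
legal sequences. To see this, assume $n\geq2k$, and replace the first and
last $k-1$ entries by point masses chosen from their supports. This gives
a legal segment, say from $u$ to $u'$. Every edge of $L$ lies on a cycle
in $L$, so there is a walk in $L$ from $u'$ to $u$ of length at most
$q^{k-1}$. Appending it produces a legal periodic profile, to which the
hypothesis applies. Only a bounded number of terms of $V$ were affected.

Let $B\eqdef\ln q+2k\|c\|_\infty$ and $\kappa\eqdef e^{-B-1}$, so that
$H_2(\kappa)\geq(B+1)\kappa$. Define $\theta$ by
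$k(B+2)q\sqrt\theta=\kappa$. We use two operations on a single entry
$\zeta$. In both, note that moving $\zeta$ by $\delta$ in total variation
changes the second sum in $V$ by at most $2k\|c\|_\infty\delta$.

\emph{Deleting letters.} Let $\zeta'$ be $\zeta$ conditioned on a set
$A$, and let $\rho=\sum_{a\notin A}\sqrt{\zeta(a)}$. Then
$\|\zeta-\zeta'\|_{TV}\leq\rho$ and $\Phi(\zeta)\leq\Phi(\zeta')+2\rho$.
For $R$, this follows from
$\sum_a\sqrt{\zeta(a)}\leq(1+\rho)\sum_a\sqrt{\zeta'(a)}$. For $H$, the
letters in $A$ contribute at most $H(\zeta')+\rho$, and the others
contribute at most $\rho$, since $-x\ln x\leq\sqrt x$. Thus replacing
$\zeta$ by $\zeta'$ lowers $V$ by at most $(B+2)\rho$.

\emph{Adding a letter.} If $b\notin\supp\zeta$, then
\[\Phi\bigl((1-\kappa)\zeta+\kappa\delta_b\bigr)\geq
(1-\kappa)\Phi(\zeta)+H_2(\kappa).\]
For $H$ this is an equality. For $R$ it is the weighted
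arithmetic-geometric mean inequality, applied to
$(1-\kappa)\cdot e^{R(\zeta)/2}/\sqrt{1-\kappa}+\kappa\cdot1/\sqrt\kappa$.
Thus this replacement raises $V$ by at least
$H_2(\kappa)-B\kappa\geq\kappa$.

Now fix any profile $\eta$, and consider its entries in $[n]$. Call $t$
\emph{loose} if some letter $b_t$ is neither heavy nor blocked at $t$.
Let $U$ consist of the loose positions of $[n]$ in one residue class
modulo $k$, chosen so that $[n]$ has at most $k|U|$ loose positions.
Condition every entry on its heavy letters. This costs at most
$(B+2)\beta_t$ at a position that is not loose, and at most
$(B+2)q\sqrt\theta=\kappa/k$ at a loose one. Then add the letter $b_t$ at
each $t\in U$, gaining at least $\kappa|U|$. The resulting sequence
$\tilde\eta$ satisfies
\[V(\eta)\leq V(\tilde\eta)+(B+2)\sum_{t\in[n]}\beta_t,\]
where heavy letters, blocked letters, and $\beta_t$ always refer to
$\eta$.

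Suppose that a word outside $L$ lies in the support of
$\tilde\eta_{t+[k]}$. The window meets $U$ at most once, and the added
letters are not blocked, so all the letters of this word are heavy. Its
first letter is then both heavy and blocked, whence
$\beta_t\geq\sqrt\theta$. Cut $\tilde\eta$ between $t$ and $t+1$ for
every such $t$. The pieces are legal, and each cut removes fewer than $k$
windows. Hence
\[V(\tilde\eta)\leq K_0+(K_0+k\|c\|_\infty)\,\theta^{-1/2}
\sum_{t\in[n]}\beta_t.\]
Combine the last two inequalities, take expectations, divide by $n$, and
let $n\to\infty$.
\end{IEEEproof}

\begin{theorem}\label{th:conv}
For every convex $\Gamma\subseteq\cP(\Sigma^k)$ there is a constant
$C_\Gamma$ such that, for all $d\geq1$,
\[\tcap(\God)\leq\hind(\Gamma)+C_\Gamma/d.\]
\end{theorem}
\begin{IEEEproof}
By \eqref{eq:hs}, the convex sets $\{(\nu,y):\nu\in\cD_L,\ y<s(\nu)\}$
and $G\times[h^*,\infty)$ are disjoint. Separate them by a hyperplane in
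the affine hull of $\cD_L\times\R$. The hyperplane is not vertical,
because $\nu^\circ\in G$ is relatively interior to $\cD_L$. Thus there is
$c:\Sigma^k\to\R$ such that $s\leq\ip{c,\cdot}$ on $\cD_L$, and
$\ip{c,\cdot}\leq h^*$ on $G$. The first inequality allows us to apply
Lemma~\ref{lem:round} with $\Phi=H$.

Consider a line with marginal $\nu\in G$. If $a$ is blocked at $0$ by a
word on the window $W$, then $\theta^{k-1}\eta_0(a)\leq\eta_W(L^c)$.
There are $k$ windows containing $0$, so Jensen's inequality gives
\[\E\beta_0\leq q\sqrt{k\theta^{1-k}\nu'(L^c)}
\leq q\sqrt{k\theta^{1-k}}\,\Hel(\nu,\nu'),\]
where the last step uses $\nu(L^c)=0$. Therefore
\[g-h^*\leq\ip{c,\nu'-\nu}+K\,\E\beta_0\leq
\bigl(2\|c\|_\infty+Kq\sqrt{k\theta^{1-k}}\bigr)\Hel(\nu,\nu').\]
By \eqref{eq:close}, Lemma~\ref{lem:rate} applies with $m=2$.
\end{IEEEproof}

The R\'enyi entropy enters the next proof for the following reason.
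Consider a letter of small probability $x$ which its neighbors rule out
with constant probability. It adds about $x\ln(1/x)$ to the Shannon
entropy, but may add only order $x$ to $\Delta$. For $R$, both
contributions have order $\sqrt x$, and this permits $m=1$ in
Lemma~\ref{lem:rate}.

\begin{theorem}\label{th:full}
There is $c_{k,q}>0$ such that, for every fully constrained
$\Gamma\subseteq\cP(\Sigma^k)$ and all $d\geq1$,
\[\tcap(\God)\leq\hind(\Gamma)+e^{-c_{k,q}d}\ln q.\]
\end{theorem}
\begin{IEEEproof}
There are finitely many such systems for given $k$ and $\Sigma$, so we
may fix one. Here $G=\cD_L$. A legal periodic profile remains legal when
each entry is replaced by the uniform measure on its support. Hence
$\sum_{t\in[n]}R(\eta_t)\leq\sum_{t\in[n]}\ln|\supp\eta_t|\leq nh^*$, and
Lemma~\ref{lem:round} applies with $\Phi=R$ and $c\equiv h^*$. Every line
thus satisfies $g-h^*\leq K\,\E\beta_0$. By Lemma~\ref{lem:rate}, it
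suffices to bound $\E\beta_0$ by a constant multiple of $\Delta$ for
lines with marginal in $G$.

Write $\E_Z$ and $\bP_Z$ for expectation and probability given $Z$.
Since $\E_Z\hat\eta_t=\eta_t$, the quantities
\[e_t(a)\eqdef\sqrt{\eta_t(a)}-\E_Z\sqrt{\hat\eta_t(a)},\qquad
e_t\eqdef\sum_ae_t(a)\]
are nonnegative. With $M=\sum_a\sqrt{\eta_t(a)}\leq\sqrt q$, we have
$\E_ZR(\hat\eta_t)\leq2\ln(M-e_t)\leq R(\eta_t)-2e_t/\sqrt q$. Hence
\begin{equation}\label{eq:e}
\E e_t\leq\tfrac12\sqrt q\,\Delta.
\end{equation}
Also,
$\E_Z\Hel(\eta_t,\hat\eta_t)^2=2\sum_a\sqrt{\eta_t(a)}\,e_t(a)\leq2e_t$,
so \eqref{eq:hel} gives
\begin{equation}\label{eq:tv}
\E_Z\|\eta_t-\hat\eta_t\|_{TV}\leq\sqrt{2e_t}.
\end{equation}

Fix a value of $Z$, outside a null set. Suppose that $a$ is blocked at
$0$ by a word $b\notin L$ on a window $W$. Let $E$ be the event that
$Y_t=b_t$ for all $t\in W\setminus\{0\}$. For any $t\in W$, and any event
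$E'$ determined by $Y_{W\setminus\{t\}}$, \eqref{eq:tv} implies
\[\bP_Z(E',\,Y_t=b_t)=\E_Z[\mathbf1_{E'}\hat\eta_t(b_t)]
\geq\bP_Z(E')\eta_t(b_t)-\sqrt{2e_t}.\]
Applying this to one position at a time, with $\omega\eqdef\theta^{k-1}$,
we get
\begin{equation}\label{eq:E}
\bP_Z(E)\geq\omega-\sum_{t\in W\setminus\{0\}}\sqrt{2e_t}.
\end{equation}
Almost surely $Y_W\in L$, so $\hat\eta_0(a)=0$ on $E$. By the
Cauchy--Schwarz inequality,
$\E_Z\sqrt{\hat\eta_0(a)}\leq\sqrt{(1-\bP_Z(E))\eta_0(a)}$, and therefore
\[e_0\geq\tfrac12\bP_Z(E)\sqrt{\eta_0(a)}.\]
If $\bP_Z(E)\geq\omega/2$, this gives $\sqrt{\eta_0(a)}\leq4e_0/\omega$.
Otherwise, \eqref{eq:E} shows that $e_t\geq\omega^2/(8k^2)$ for some
$t\in N$. In both cases
\[\sqrt{\eta_0(a)}\leq8k^2\omega^{-2}\sum_{|t|<k}e_t.\]
Summing over the blocked letters and using \eqref{eq:e}, we conclude that
$\E\beta_0\leq8k^3q^{3/2}\omega^{-2}\Delta$.
\end{IEEEproof}

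\section{Lower Bound on the Error}\label{sec:low}

We now show that the exponent in Theorem~\ref{th:gen} cannot be improved.
The example forbids $1^k$ in sparse arrays. Its scale $d^{-1/(k-1)}$ is
the one that appears in the container method for $k$-uniform hypergraphs
of degree $d$ \cite{BMS15,ST15}.

\begin{theorem}\label{th:sharp}
For every $k\geq2$ there is a closed SCS $\Gamma\subseteq\cP(\Sigma^k)$,
with $|\Sigma|=4$, such that for all $d\geq1$,
\[\tcap(\God)-\hind(\Gamma)\geq\frac1{16k}\,d^{-1/(k-1)}.\]
\end{theorem}
\begin{IEEEproof}
We first find a binary system for each fixed $d$. Put
$b\eqdef(4kd)^{-1/(k-1)}\geq\frac18d^{-1/(k-1)}$, and
$\ell(\tau)\eqdef-\tau\ln b-(1-\tau)\ln(1-b)$. Let $\Gamma_\tau$ be the
set of shift-invariant binary $k$-marginals in which the word $1^k$ has
probability $0$ and the letter $1$ has probability $\tau$.

Fill $(\Z/n\Z)^d$, $n\geq k$, with independent $\mathrm{Bernoulli}(b)$
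symbols. Harris's inequality \cite{Har60} states that decreasing events
are nonnegatively correlated under a product measure. Hence $1^k$ is
absent in all directions with probability at least $(1-b^k)^{dn^d}$. An
array with density $\tau$ of ones has probability $e^{-n^d\ell(\tau)}$.
So, for some $\tau_n$, at least
$(n^d+1)^{-1}(1-b^k)^{dn^d}e^{n^d\ell(\tau_n)}$ arrays of density
$\tau_n$ avoid $1^k$. Pass to a subsequence with $\tau_n\to\tau$. By
compactness, for each $\epsilon>0$ these arrays eventually belong to
$\cB_n(\Be(\Gamma_\tau^{\otimes d}))$. Thus $\Gamma_\tau\neq\emptyset$,
and
\[\tcap(\Gamma_\tau^{\otimes d})\geq\ell(\tau)-2db^k
=\ell(\tau)-\frac b{2k}.\]
On the other hand, $H_2(x)=\ell(x)-D(x\|b)$, where $D$ compares the two
Bernoulli laws. Consider periodic profiles with $\hpi(\eta)$ approaching
$\Gamma_\tau$. All but a vanishing fraction of their windows contain a
position with $\eta_t(1)=o(1)$. Such positions have density at least
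$1/k-o(1)$, and $D(0\|b)\geq b$. Therefore
$\hind(\Gamma_\tau)\leq\ell(\tau)-b/k$. By Lemma~\ref{lem:sand}, there is
a shift-invariant $\mu$, with axis marginals in $\Gamma_\tau$, such that
\[h(\mu)\geq\hind(\Gamma_\tau)+\frac b{2k}.\]

To obtain one system for all $d$, take $\Sigma=\{0,1\}^2$ and
$\Gamma\eqdef\{\nu\in\cD:s(\nu)\leq\ln2\}$. This set is closed by
Proposition~\ref{prop:holder}, so $\hind(\Gamma)\leq\ln2$. Given $d$,
choose $x$ with $H_2(x)=\ln2-\hind(\Gamma_\tau)$. Let $\tilde\mu$ have
$\mu$ on its first track, and an independent i.i.d.\
$\mathrm{Bernoulli}(x)$ array on its second. A profile over $\Sigma$
projects to two binary profiles, and its entropy is at most the sum of
theirs. Hence each axis marginal $\nu$ of $\tilde\mu$ satisfies
$s(\nu)\leq\hind(\Gamma_\tau)+H_2(x)=\ln2$, and so lies in $\Gamma$.
Lemma~\ref{lem:var} gives
$\tcap(\God)\geq h(\tilde\mu)\geq\ln2+b/(2k)$.
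\end{IEEEproof}

\section{Discussion}\label{sec:disc}

Theorems~\ref{th:gen}, \ref{th:conv}, and \ref{th:full} establish
\eqref{eq:main}. By Lemmas~\ref{lem:sand} and~\ref{lem:rate}, all three
also hold for the weak product $\oGod$. In the language of symbolic
dynamics, Theorem~\ref{th:full} says that the limit in \cite{MP14} is
approached exponentially fast for every nonempty one-dimensional shift of
finite type. The equivalence of the two sets of definitions is proved in
the appendices of \cite{EMS18}.

We turn to the case study of \cite{EMS16,EMS18}. Since $k$ denotes the
window length here, the $(0,k-1,p)$-RLL system is
\[\Lambda_{k,p}\eqdef\{\nu\in\cP(\{0,1\}^k):\nu(1^k)\leq p\}.\]
For $x\in[0,1]^k$ and $\beta\geq0$, put
\[\Pi(x)\eqdef\prod_{i\in[k]}x_i,\qquad
Q(x)\eqdef\frac1k\sum_{i\in[k]}H_2(x_i),\qquad
F_\beta(x)\eqdef Q(x)-\beta\Pi(x).\]
Let $f_k(p)\eqdef\max\{Q(x):\Pi(x)\leq p\}$, and let $f_k^*$ be the least
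concave majorant of $f_k$ on $[0,1]$. Since $H_2$ has infinite slope at
$0$ and $1$, every maximizer of $F_\beta$ lies in $(0,1)^k$, and
satisfies
\begin{equation}\label{eq:crit}
H_2'(x_i)=k\beta\prod_{j\neq i}x_j,\qquad i\in[k].
\end{equation}

\begin{theorem}\label{th:rll}
For all $p\in[0,1]$ we have $\hind(\Lambda_{k,p})=f_k^*(p)$. For each
fixed $p\in(0,2^{-k})$,
\[\tcap(\Lambda_{k,p}^{\otimes d})=f_k^*(p)+\Theta(1/d).\]
\end{theorem}
\begin{IEEEproof}
Let $\cC$ be the convex hull of the compact set
$\{(\Pi(x),Q(x)):x\in[0,1]^k\}$. For a periodic profile, averaging over
windows shows that $(\hpi(\eta)(1^k),\oH(\eta))\in\cC$. Conversely, each
pair $(\Pi(x),Q(x))$ arises from a $k$-periodic profile. So $\cC$ is the
image of $\cK$ under $(\nu,y)\mapsto(\nu(1^k),y)$, and by \eqref{eq:hs},
\begin{equation}\label{eq:C}
\hind(\Lambda_{k,p})=\max\{y:(p',y)\in\cC,\ p'\leq p\}=f_k^*(p).
\end{equation}
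The upper bound on the capacity follows from Theorem~\ref{th:conv}.

Let $0<p<2^{-k}$. Then $f_k^*(p)<\ln2=f_k^*(2^{-k})$, so $f_k^*$ has a
supporting line at $p$ with slope $\beta\in(0,\infty)$. In particular,
$F_\beta\leq f_k^*(p)-\beta p$. Write a maximizer in \eqref{eq:C} as a
finite mixture, with positive weights, of pairs $(\Pi(x),Q(x))$. The
corresponding mean of $F_\beta(x)$ is at least $f_k^*(p)-\beta p$, so
every $x$ that occurs maximizes $F_\beta$. For each such $x$ we construct
a shift-invariant measure in which $1^k$ has frequency $\Pi(x)$ in every
direction, and whose entropy rate is $Q(x)+\Omega(1/d)$. Mixing these
measures and applying Lemma~\ref{lem:var} then completes the proof.

Assign to $\bv\in\Z^d$ the class $\sum_jv_j\bmod k$. Each window along an
axis contains one site of every class. Fill the sites of the classes
$i\neq0$ with independent $\mathrm{Bernoulli}(x_i)$ symbols, and put
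$z\eqdef\prod_{i\neq0}x_i$. For $\bv$ of class $0$, let
\[S_\bv\eqdef\frac1{kd}\sum_{W\ni\bv}\
\prod_{\bu\in W\setminus\{\bv\}}X_\bu\;-\;z,\]
where $W$ ranges over the $kd$ windows through $\bv$. This is an average
of $d$ i.i.d.\ centered nonconstant variables, one for each axis. Hence
$|S_\bv|\leq1$, and $\sigma^2\eqdef\E S_\bv^2$ is a positive constant
divided by $d$. Given the other classes, fill class $0$ independently,
placing a $1$ at $\bv$ with probability
\[x_0+\lambda\sigma^2/z-\lambda S_\bv,\]
where $\lambda>0$ is small and does not depend on $d$. Finally, average
the law over its $k$ translates.

By symmetry, the frequency of $1^k$ in each direction is
\[\E[X_\bv(z+S_\bv)]=zx_0+\lambda\sigma^2-\lambda\sigma^2=\Pi(x).\]
By Taylor's theorem, the entropy rate exceeds $Q(x)$ by at least
$\frac1k(H_2'(x_0)\lambda/z-C\lambda^2)\sigma^2$, where $C$ depends only
on $x$. By \eqref{eq:crit}, $H_2'(x_0)/z=k\beta>0$. The excess is
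therefore $\Omega(1/d)$ for small $\lambda$.
\end{IEEEproof}

Thus the order in Theorem~\ref{th:conv} is optimal for every $k$. The
exponential order in Theorem~\ref{th:full} is optimal as well, by the
usual construction for $\Lambda_{2,0}$. Fill the even sites with fair
bits. Put a fair bit at each odd site whose $2d$ neighbors are all $0$,
and put $0$ at the other odd sites. This gives
$\tcap(\Lambda_{2,0}^{\otimes d})\geq\frac12(1+4^{-d})\ln2$, whereas
$\hind(\Lambda_{2,0})=\frac12\ln2$ by \eqref{eq:C}.

For $k=2$ the concave majorant is not needed. This proves the conjecture
of \cite[Sec.~VI]{EMS18}.

\begin{theorem}
For all $p\in[0,1]$, the limiting capacity of $(0,1,p)$-RLL is
\[\lim_{d\to\infty}\tcap(\Lambda_{2,p}^{\otimes d})
=\lim_{d\to\infty}\tcap(\Lambda_{2,p}^{\boxtimes d})
=\max\Bigl\{\frac{H_2(x)+H_2(y)}2:x,y\in[0,1],\ xy\leq p\Bigr\}.\]
\end{theorem}
\begin{IEEEproof}
We must show that $f_2^*(p)=f_2(p)$. For $p=0$ and for $p\geq1/4$ this is
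immediate from \eqref{eq:C}.

We claim that the maximizer of $F_\beta$ is unique up to exchanging its
coordinates. This is clear for $\beta=0$. Let $\beta>0$, and put
$\varphi(x)\eqdef1/(1+e^{2\beta x})$ and $T\eqdef\varphi\circ\varphi$. By
\eqref{eq:crit}, every maximizer has the form $(x,\varphi(x))$ with
$T(x)=x$. The decreasing map $\varphi$ has a unique fixed point $z$, and
the other fixed points of $T$ come in pairs $x<z<\varphi(x)$.

We count them by the Schwarzian-derivative argument of one-dimensional
dynamics (see \cite{Sin78}). Being a M\"obius function of $e^{2\beta x}$,
the map $\varphi$ has Schwarzian derivative $-2\beta^2$. Hence $T$ also
has negative Schwarzian derivative, which implies that $(T')^{-1/2}$ is
strictly convex. So $T'=1$ at no more than two points, and by Rolle's
theorem there is at most one pair $x<z<\varphi(x)$. If such a pair
exists, then $T'=1$ somewhere on each side of $z$, and strict convexity
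gives $T'(z)=(2\beta z(1-z))^2>1$. The second derivative of $F_\beta$ at
$(z,z)$ in the direction $(1,-1)$ is then $2\beta-1/(z(1-z))>0$, so
$(z,z)$ is not a maximizer. This proves the claim.

The product $p(\beta)$ of the coordinates of a maximizer is therefore
well defined, and by compactness it is continuous in $\beta$. We have
$p(0)=1/4$. Also $\beta p(\beta)\leq\ln2$, because $\max F_\beta\geq0$.
Thus every $p\in(0,1/4)$ equals $p(\beta)$ for some $\beta$. The affine
function $p'\mapsto\beta p'+\max F_\beta$ majorizes $f_2$ and agrees with
it at $p$. Hence $f_2^*(p)=f_2(p)$.
\end{IEEEproof}

Our bounds are optimal in their dependence on $d$, but we have not
optimized the constants. In particular, we do not determine the best
exponent in Theorem~\ref{th:full} for a given system, or whether
$d\,(\tcap(\God)-\hind(\Gamma))$ converges for every convex $\Gamma$.

\appendices
\section{A Variational Formula for the Capacity}

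\begin{IEEEproof}[Proof of Lemma~\ref{lem:var}]
Suppose that $\tcap(\Theta)>-\infty$. The number of empirical
distributions of $S$-tuples is polynomial in $n$. Hence there are
$\epsilon_i\to0$, $n_i\to\infty$, and sets
$T_i\subseteq\cB_{n_i}(\mathbb B_{\epsilon_i}(\Theta))$, each consisting
of all the arrays with one empirical distribution, such that
$n_i^{-d}\ln|T_i|\to\tcap(\Theta)$. Let $\mu_i$ be the law of the
periodic extension of a uniform element of $T_i$. It is shift invariant,
and $\pi_S\mu_i\in\mathbb B_{\epsilon_i}(\Theta)$. Covering $F_{n_i}^d$
by translates of $F_m^d$ gives
\[\ln|T_i|\leq\lceil n_i/m\rceil^dH(\pi_{F_m^d}\mu_i).\]
A weak limit point $\mu$ therefore satisfies $\pi_S\mu\in\overline\Theta$
and $m^{-d}H(\pi_{F_m^d}\mu)\geq\tcap(\Theta)$ for every $m$. Thus
$h(\mu)\geq\tcap(\Theta)$.

Conversely, let $\mu$ be shift invariant with
$\pi_S\mu\in\overline\Theta$, and let $\epsilon>0$. Tile $F_{lm}^d$ with
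$l^d$ independent blocks of law $\pi_{F_m^d}\mu$. Only a fraction
$O(1/m)$ of the translates of $S$ fail to lie within a single block. So,
for large fixed $m$, the law of large numbers shows that the array lies
in $\cB_{lm}(\Be(\Theta))$ with probability tending to $1$ as
$l\to\infty$. By the asymptotic equipartition property,
\[\ln|\cB_{lm}(\Be(\Theta))|\geq l^d\bigl(H(\pi_{F_m^d}\mu)-o(1)\bigr)
\geq(lm)^d\bigl(h(\mu)-o(1)\bigr).\]
Hence $\tcap(\Theta)\geq h(\mu)$.
\end{IEEEproof}

\end{document}
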